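\documentclass{amsart}
\usepackage{fullpage,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\vs}{\mathbf{s}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\ind}{\operatorname{ind}}

\title{Two moves generate the $k$-nonnesting partitions and permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burrill, Elizalde, Mishna and Yen found generating trees and functional
equations for $k$-nonnesting set partitions and permutations, for every $k$.
We give a simpler proof of these results. When unfinished arcs are made to end
at infinity, every forbidden pattern is a chain in one partial order. One lemma
describes what opening or closing an arc does to this order. Each succession
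rule is a composition of these two moves, and all the functional equations
follow from one geometric sum.
\end{abstract}

\maketitle

\section{Introduction}

Many combinatorial objects can be drawn by placing $1,\dots,n$ on a line and
joining some of these points by arcs. The arcs $(a_1,b_1),\dots,(a_k,b_k)$ form
a \emph{$k$-nesting} when $a_1<\dots<a_k<b_k<\dots<b_1$, and an object without
such arcs is \emph{$k$-nonnesting}. In an \emph{enhanced} nesting, the innermost
arc may shrink to an isolated point. We are concerned with building nonnesting
objects from left to right while remembering little about what has been built.

\subsection{Set partitions}
A set partition is drawn by joining each element to the next one in its block.
Chen, Deng, Du, Stanley and Yan~\cite{CDDSY} encoded partitions by sequences of
tableaux, and deduced that the largest nesting and the largest crossing have a
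symmetric joint distribution. Bousquet-M\'elou and Xin~\cite{BX} used this
encoding to count the $3$-noncrossing partitions, and hence the $3$-nonnesting
ones. Mishna and Yen~\cite{MY} gave a recursive construction for all $k$, which
covers ordinary nestings in partitions.

\subsection{Permutations}
Following Corteel~\cite{Cor}, one draws the arc from $a$ to $\sigma(a)$ above
the line if $a\le\sigma(a)$, and below it otherwise. Nestings are enhanced above
the line and ordinary below it. Burrill, Mishna and Post~\cite{BMP} introduced
$k$-nestings in this setting and extended the symmetry of~\cite{CDDSY} to it.

\subsection{Generating trees}
A generating tree~\cite{West} has the objects of size $n$ at level $n$. Its nodes
carry labels, and a \emph{succession rule} lists the labels of the children of a
node in terms of the label of that node. Burrill, Elizalde, Mishna and
Yen~\cite{BEMY} constructed such trees for three families: partitions without
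$k$-nestings, partitions without enhanced $k$-nestings, and permutations without
$k$-nestings. Their nodes are \emph{open} diagrams, in which some arcs are
unfinished. Burrill, Courtiel, Fusy, Melczer and Mishna~\cite{BCFMM} later put
open partition diagrams in bijection with sequences of tableaux ending in a row.
That gives another way to count the diagrams, but it does not address the
succession rules. The only proof of these rules known to us is the original one.

\subsection{Main results}
We prove the three succession rules of~\cite{BEMY} (Theorems 4.1, 4.3 and 5.3
there) and their functional equations, for all $k$ and with the same labels. No
outside result is used.

The original argument starts with a pruning proposition that relates two kinds
of forbidden pattern, regular and future nestings. It then sorts the children of
a diagram by the type of the new vertex, with separate cases for the outermost
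unfinished arc. This gives five cases for each kind of partition and ten for
permutations. These are translated into generating functions term by term, which
for permutations requires four inclusion--exclusion expressions.

We analyse a single operation instead, the closing of one arc
(Lemma~\ref{lem:moves}). It can only add relations to a partial order, so
pruning is automatic. Its effect on the label is the one
formula~\eqref{eq:update}, which includes the outermost arc. On generating
functions it is one linear operator $D$. If $D'$ is the same operator for lower
arcs, $v_0$ and $w_0$ mark unfinished upper and lower arcs, and the substitution
$T_1$ adds a loop, then the three equations are
\begin{align*}
Q&=1+z\,(1+v_0)(1+D)\,Q,\\
P&=1+z\,\bigl(T_1+v_0+(1+v_0)D\bigr)\,P,\\
F&=1+z\,\bigl(T_1+v_0w_0+v_0D+w_0D'+DD'\bigr)\,F.
\end{align*}

The ingredients have precedents. Open diagrams, the nesting index and the labels
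are due to~\cite{BEMY}. So is the observation that closing an arc raises the
equal indices above it, which is stated without proof in Section~4.1 there and is
proved here as~\eqref{eq:max}. This update is a form of the recursion for longest
monotone subsequences behind Schensted's algorithm~\cite{Sch}; related labels
appear in~\cite{BM,MY}. Regular and future nestings already share one name
in~\cite{BCFMM}. Splitting a vertex into two steps underlies the vacillating and
hesitating tableaux of~\cite{CDDSY} and the inflation in~\cite{BMP}. For
succession rules as linear operators, see~\cite{FP}. Our contribution is the
reduction of all the rules and equations to the one closing move.

\subsection{Organization of the paper}
Section~\ref{sec:moves} contains the lemma and the geometric sum.
Sections~\ref{sec:part} and~\ref{sec:perm} read off the results for partitions
and permutations, and Section~\ref{sec:persp} mentions some variants. As
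in~\cite{BEMY}, we fix $k\ge1$ and forbid $(k+1)$-nestings from now on.

\section{Open arc diagrams: two moves}\label{sec:moves}

\subsection{Nestings as chains}
An \emph{arc} is a pair $(a,b)$, where $a$ is a positive integer and $b$ is either
$\infty$ or an integer with $b\ge a$. It is a \emph{semi-arc} if $b=\infty$, a
\emph{closed} arc otherwise, and a \emph{loop} if $b=a$. A \emph{diagram} is a
finite set of arcs with distinct left endpoints and distinct finite right
endpoints. We order its arcs by
\[
(c,d)\text{ lies \emph{under} }(a,b)\iff a<c\text{ and }d<b,
\]
and call a chain of $j$ arcs a \emph{$j$-nesting}. Nothing lies over a semi-arc,
and nothing lies under a loop. Thus a chain containing a semi-arc is a future
nesting in the sense of~\cite{BEMY}, any other chain is a regular nesting, and
allowing loops gives the enhanced versions of both.

The \emph{nesting index} $\ind\alpha$ is the largest number of arcs in a chain
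under the arc $\alpha$. A diagram is \emph{admissible} if it has no
$(k+1)$-nesting, that is, if all its indices are less than $k$. Let $s_j$ be the
number of semi-arcs of index at least $j$. An admissible diagram has $s_k=0$, and
its \emph{label} is
\[
[h;\vs],\qquad\text{where } h=s_0 \text{ and } \vs=(s_1,\dots,s_{k-1}).
\]

\subsection{Opening and closing}
There are two moves.
\begin{description}
\item[Opening at $t$] add the semi-arc $(t,\infty)$, where $t$ exceeds every left
endpoint.
\item[Closing at $t$] replace one semi-arc $(a,\infty)$ by $(a,t)$, where $t\ge a$
and $t$ exceeds every finite right endpoint.
\end{description}
To \emph{add a loop} at $t$ is to open a semi-arc at $t$ and then close it at $t$.
Let $C(h;\vs)$ be the list of the vectors
\begin{equation}\label{eq:C}
\begin{array}{ll}
(s_1-1,\dots,s_{j-1}-1,\,i,\,s_{j+1},\dots,s_{k-1})
  &\text{for $1\le j\le k-1$ and $s_j\le i<s_{j-1}$,}\\[1mm]
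(s_1-1,\dots,s_{k-1}-1)&\text{if $s_{k-1}>0$.}
\end{array}
\end{equation}

\begin{lemma}\label{lem:moves}
A move never destroys a nesting. Starting from an admissible diagram with label
$[h;\vs]$, the admissible diagrams produced by each operation have the following
labels:
\[
\begin{array}{ll}
\text{opening:}&[h+1;\vs];\\
\text{closing:}&[h-1;\vs']\quad\text{for }\vs'\in C(h;\vs);\\
\text{adding a loop:}&[h;h,s_2,\dots,s_{k-1}].
\end{array}
\]
\end{lemma}

When $k=1$ the label is just $[h]$. The last line, here and in the rules below,
then means $[0]$ if $h=0$ and is absent otherwise.

\begin{proof}
A newly opened semi-arc is comparable to no other arc. It has index $0$ and
changes nothing else.

Now close a semi-arc $\alpha$ at $t$. All other closed arcs end before $t$. So the
arcs under $\alpha$ stay the same, and the arcs that now lie over $\alpha$ are
exactly the semi-arcs starting to its left. The order only gains relations, which
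proves the first assertion. As nothing lies over a semi-arc, only these semi-arcs
can change index, and for each such $\beta$,
\begin{equation}\label{eq:max}
\ind\beta\quad\text{becomes}\quad\max\{\ind\beta,\ \ind\alpha+1\}.
\end{equation}

Whatever lies under a semi-arc also lies under every semi-arc to its left, so the
indices of the semi-arcs weakly decrease from left to right. Hence, if $\alpha$
has $i$ semi-arcs to its left, then $\ind\alpha=j-1$, where $j\in\{1,\dots,k\}$ is
determined by $s_j\le i<s_{j-1}$. By~\eqref{eq:max}, after the move these $i$
semi-arcs are exactly those of index at least $j$. For $l<j$ the set of semi-arcs
of index at least $l$ loses only $\alpha$, and for $l>j$ it is unchanged. Thus
\begin{equation}\label{eq:update}
(s_0,\dots,s_k)\quad\text{becomes}\quad
(s_0-1,\dots,s_{j-1}-1,\,i,\,s_{j+1},\dots,s_k).
\end{equation}
All closed arcs, including $\alpha$, still have index less than $k$. So the result
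is admissible if and only if the last entry in~\eqref{eq:update} is zero, that
is, if $j<k$, or if $j=k$ and $i=0$. These are the two lines of~\eqref{eq:C}.
Adding a loop is an opening followed by the case $j=1$, $i=h$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.7]
\foreach \i in {1,...,8}
  \node[circle,fill,inner sep=1pt,label=below:$\i$] (\i) at (\i,0) {};
\draw (3) to[bend left=45] (7);
\draw (5) to[bend left=45] (6);
\foreach \i/\y/\e in {1/2.8/2,2/2.25/2,4/1.7/1,7/1.1/0,8/0.5/0}
  \draw (\i) to[out=60,in=180] (9,\y) node[right] {$\mathit{\e}$};
\end{tikzpicture}
\caption{A diagram with five semi-arcs, and their indices.}
\label{fig:ex}
\end{figure}

\begin{example}
For $k=3$, the diagram in Figure~\ref{fig:ex} has label $[5;3,2]$. Closing the
semi-arc that starts at $1$, $2$, $4$, $7$ or $8$ turns the sequence of indices
$22100$ into $2100$, $3100$, $2200$, $2210$ or $2211$, respectively. The second
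result is not admissible. The others have labels $[4;2,1]$, $[4;2,2]$, $[4;3,2]$
and $[4;4,2]$.
\end{example}

\subsection{Converting moves to operators}
Give an admissible diagram the \emph{weight} $m=v_0^{s_0}\cdots v_{k-1}^{s_{k-1}}$,
and put $v_k=0$, with $0^0=1$. For $1\le j\le k$, let $T_j$ be the substitution
$(v_{j-1},v_j)\mapsto(v_{j-1}v_j,1)$; thus $T_k$ sets $v_{k-1}$ to $0$. In all
cases $T_jm=m\,v_j^{s_{j-1}-s_j}$. Define
\begin{equation}\label{eq:D}
Df=\sum_{j=1}^{k}\frac{f-T_jf}{v_0\cdots v_{j-1}(1-v_j)}.
\end{equation}

\begin{corollary}\label{cor:ops}
Starting from an admissible diagram of weight $m$, the admissible diagrams
produced by opening, by closing and by adding a loop have total weight $v_0m$,
$Dm$ and $T_1m$, respectively.
\end{corollary}

\begin{proof}
The first and last claims restate Lemma~\ref{lem:moves}. By~\eqref{eq:update},
the semi-arcs of index $j-1$ contribute
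\[
\frac{m}{v_0\cdots v_{j-1}}\sum_{i=s_j}^{s_{j-1}-1}v_j^{\,i-s_j}
=\frac{m-T_jm}{v_0\cdots v_{j-1}(1-v_j)}.
\]
For $j=k$, the convention $v_k=0$ discards exactly the inadmissible results.
\end{proof}

\subsection{From moves to generating trees}\label{sec:trees}
In each family below, an object of size $n$ consists of one or two diagrams with
finite endpoints in $\{1,\dots,n\}$. For $n\ge1$, its \emph{parent} is obtained by
erasing vertex $n$: delete any arc that starts at $n$, and then turn any arc that
ends at $n$ into a semi-arc. The object is recovered from its parent by moves at
$n$. Since moves never destroy nestings, the parent of an admissible object is
admissible, and so is every diagram met between the two.

The admissible objects of size $n$ therefore form level $n$ of a tree rooted at
the empty object, and the children of a node are found by applying
Lemma~\ref{lem:moves} one move at a time. If the children of every node of weight
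$m$ have total weight $\Omega m$, for a linear operator $\Omega$, then the
generating function $G$ by weight and size is $\sum_n z^n\,\Omega^n1$. This is
the series determined by $G=1+z\,\Omega G$. It remains only to say which moves a
vertex makes.

\section{$k$-nonnesting set partitions}\label{sec:part}

\subsection{Generating tree and functional equation}
An \emph{open partition diagram} of size $n$ is a diagram without loops whose
finite endpoints lie in $\{1,\dots,n\}$. Those without semi-arcs are the set
partitions of $\{1,\dots,n\}$.

\begin{theorem}\label{thm:part}
The open partition diagrams of size $n$ with no regular or future $(k+1)$-nesting
form level $n$ of the generating tree with root label $[0;\vzero]$ and succession
rule
\[
[h;\vs]\rightarrow
\begin{array}{lll}
{[h;\vs]},&&\text{(fixed point)}\\
{[h+1;\vs]},&&\text{(opener)}\\
{[h;\vs']},&\text{for }\vs'\in C(h;\vs),&\text{(transitory)}\\
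{[h-1;\vs']},&\text{for }\vs'\in C(h;\vs).&\text{(closer)}
\end{array}
\]
The nodes with label $[0;\vzero]$ are the $(k+1)$-nonnesting set partitions.
\end{theorem}

\begin{proof}
The new vertex closes at most one semi-arc, and then opens at most one. Different
choices give different children. Apply Lemma~\ref{lem:moves} as in
Section~\ref{sec:trees}.
\end{proof}

Let $Q$ count the nodes of this tree by weight, with $z$ marking the size. By
Corollary~\ref{cor:ops}, the optional closing is the operator $1+D$ and the
optional opening is $1+v_0$. This gives the following equation.

\begin{corollary}\label{cor:part}
We have $Q=1+z(1+v_0)(1+D)Q$. The series $Q|_{v_0=0}$ counts $(k+1)$-nonnesting
set partitions.
\end{corollary}

Writing out~\eqref{eq:C} and~\eqref{eq:D} gives Theorem~4.1 and Corollary~4.2
of~\cite{BEMY}.

\subsection{Enhanced nestings}
Put a loop on every isolated vertex of an open partition diagram. Its chains are
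now the regular and future enhanced nestings. Indices, labels and weights in this
subsection refer to the diagram with these loops.

\begin{theorem}\label{thm:enh}
The open partition diagrams of size $n$ with no regular or future enhanced
$(k+1)$-nesting form level $n$ of the generating tree with root label $[0;\vzero]$
and the rule of Theorem~\ref{thm:part}, with its first line replaced by
$[h;h,s_2,\dots,s_{k-1}]$. The nodes with label $[0;\vzero]$ are the set partitions
with no enhanced $(k+1)$-nesting.
\end{theorem}

\begin{proof}
A vertex that made no move in Theorem~\ref{thm:part} now adds a loop. All other
vertices make the same moves as before.
\end{proof}

Accordingly, the term $1$ in $(1+v_0)(1+D)$ is replaced by $T_1$.

\begin{corollary}\label{cor:enh}
The generating function $P$ of this tree satisfies
$P=1+z\bigl(T_1+v_0+(1+v_0)D\bigr)P$. The series $P|_{v_0=0}$ counts set
partitions with no enhanced $(k+1)$-nesting.
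\end{corollary}

These are Theorem~4.3 and Corollary~4.4 of~\cite{BEMY}. There $T_1P$ is merged
with the term $j=1$ of $(1+v_0)DP$, to give
$\bigl((1+v_0)P-(1+v_0v_1)T_1P\bigr)/\bigl(v_0(1-v_1)\bigr)$.

\section{$k$-nonnesting permutations}\label{sec:perm}

\subsection{Generating tree}
Take an upper and a lower diagram with finite endpoints in $\{1,\dots,n\}$, the
lower one without loops. Direct upper arcs to the right and lower arcs to the
left. The pair is an \emph{open permutation diagram} if every vertex has exactly
one incoming and one outgoing arc, a loop counting as both. Those without
semi-arcs are the permutations of $\{1,\dots,n\}$. The pair is
\emph{$(k+1)$-nonnesting} if both diagrams are admissible.

The condition on incoming and outgoing arcs leaves five types of vertex, which
make the following moves.
\begin{center}
\begin{tabular}{lll}
type&upper diagram&lower diagram\\\hline
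fixed point&add a loop&none\\
opener&open&open\\
upper transitory&close, then open&none\\
lower transitory&none&close, then open\\
closer&close&close
\end{tabular}
\end{center}
Each row changes the number of semi-arcs equally in the two diagrams. So the
upper and lower labels have the form $[h;\vr]$ and $[h;\vs]$, and we label the
pair $[h;\vr;\vs]$.

\begin{theorem}\label{thm:perm}
The $(k+1)$-nonnesting open permutation diagrams of size $n$ form level $n$ of the
generating tree with root label $[0;\vzero;\vzero]$ and succession rule
\[
[h;\vr;\vs]\rightarrow
\begin{array}{lll}
{[h;h,r_2,\dots,r_{k-1};\vs]},&&\text{(fixed point)}\\
{[h+1;\vr;\vs]},&&\text{(opener)}\\
{[h;\vr';\vs]},&\text{for }\vr'\in C(h;\vr),&\text{(upper transitory)}\\
{[h;\vr;\vs']},&\text{for }\vs'\in C(h;\vs),&\text{(lower transitory)}\\
{[h-1;\vr';\vs']},&\text{for }\vr'\in C(h;\vr),\ \vs'\in C(h;\vs).&\text{(closer)}
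\end{array}
\]
The nodes with label $[0;\vzero;\vzero]$ are the $(k+1)$-nonnesting permutations.
\end{theorem}

\begin{proof}
Within a row of the table, the upper and lower moves are chosen independently,
and admissibility is a condition on each diagram separately. Apply
Lemma~\ref{lem:moves} to each of them, as in Section~\ref{sec:trees}.
\end{proof}

Choosing one of the two lines of~\eqref{eq:C} for each primed vector gives the
$1+1+2+2+4$ cases of \cite[Theorem~5.3]{BEMY}.

\subsection{Functional equation}
Weight the upper diagram with $v_0,\dots,v_{k-1}$ and the lower one with
$w_0,\dots,w_{k-1}$, and give the pair the product of these weights. Let $T_j'$
and $D'$ be the operators $T_j$ and $D$ in the variables $w_i$, with $w_k=0$. By
Corollary~\ref{cor:ops}, each row of the table gives one term of the following
equation.

\begin{corollary}\label{cor:perm}
The generating function $F$ of this tree satisfies
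\[
F=1+z\bigl(T_1+v_0w_0+v_0D+w_0D'+DD'\bigr)F.
\]
The series $F|_{v_0=0}$ counts $(k+1)$-nonnesting permutations.
\end{corollary}

The series $F$ depends on $v_0$ and $w_0$ only through $u=v_0w_0$. In this
variable, the five terms are $\Phi_1,\dots,\Phi_5$ of \cite[Section~5.3]{BEMY}.
The inclusion--exclusion expressions in $\Phi_5$ are the expansions of the
products $(1-T_j)(1-T'_l)F$ that occur in $DD'F$.

\section{Perspectives}\label{sec:persp}

The same proof applies to any family that is specified by the moves allowed at a
vertex. In a matching, each vertex either opens or closes, so the equation is
$M=1+z(v_0+D)M$. For permutations, one may bound upper and lower nestings
differently by using different values of $k$ in $D$ and $D'$.

We have not solved the equations. In the variables $x_j=v_0\cdots v_j$, with
$x_k=0$, opening is multiplication by $x_0$ and
\[
Df=\sum_{j=1}^k\frac{f-f|_{x_{j-1}=x_j}}{x_{j-1}-x_j}.
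\]
These are the divided differences that Bousquet-M\'elou meets in~\cite{BM}. It
may be easier to apply her symmetrization to the two moves separately than to the
expanded equations.

\end{document}
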